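# A short proof that sum-of-squares robustly estimates a Gaussian, without resilience

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kothari, Manohar and Zhang proved that the canonical constant-degree sum-of-squares relaxation estimates the mean and covariance of an $\varepsilon$-corrupted Gaussian with error $\tilde O(\varepsilon)$. Their proof and its later refinements rest on resilience of the sample moments up to order four. We give a proof without resilience. It applies one inequality twice, to a linear form and to its square. The inequality comes from clipping the clean sample and counting the clipped points as outliers. The only concentration results used are the VC and matrix Chernoff inequalities. A third application gives their Frobenius-norm theorem.

## 1. Introduction

### The programs

Let $x_1,\dots,x_n$ be independent samples from $N(\mu,\Sigma)$ on $\mathbb R^d$, with $\Sigma$ invertible. An adversary replaces at most $\varepsilon n$ of them, giving $y_1,\dots,y_n$. As usual, $\varepsilon$ is below a small absolute constant and $\varepsilon n$ is an integer. We write $\mathbf E_i$ and $\operatorname{Var}_i$ for the mean and variance over a uniform $i\in[n]$, and $\|\cdot\|$ for the operator norm.

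The two programs of Kothari, Manohar and Zhang [KMZ] have variables $x_i'\in\mathbb R^d$ and $w_i\in\mathbb R$, and share the equations

$$w_i^2=w_i,\qquad \mathbf E_i w_i=1-\varepsilon,\qquad w_i(x_i'-y_i)=0 .$$

For symmetric $P$, put

$$\mu'=\mathbf E_i x_i',\qquad \Sigma'=\mathbf E_i(x_i'-\mu')(x_i'-\mu')^{\top},\qquad V(P)=\operatorname{Var}_i\big[(x_i'-\mu')^{\top}P(x_i'-\mu')\big].$$

Each program has one more constraint.

* **Program A:** $V(vv^\top)\le(2+\eta)(v^\top\Sigma'v)^2$ for all $v$.
* **Program B:** $V(P)\le(2+\eta)\|P\|_F^2$ for all symmetric $P$.

These constraints have the standard encoding. The right side minus the left must equal $|Q\operatorname{vec}(vv^\top)|^2$ in A, and $|Q\operatorname{vec}P|^2$ in B, where $Q$ is a square matrix of auxiliary variables. Comparing coefficients in $v$ or $P$ gives $\operatorname{poly}(d)$ equations of degree four.

The algorithm finds a pseudo-expectation $\tilde{\mathbb E}$ satisfying the equations and outputs $\hat\mu=\tilde{\mathbb E}\mu'$ and $\hat\Sigma=\tilde{\mathbb E}\Sigma'$.

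### The theorems

In [KMZ] the slack $\eta$ is an unspecified $\tilde O(\varepsilon)$. We allow any $30\varepsilon\le\eta\le\frac12$ and set

$$\ell=\log(1/\varepsilon)+\sqrt{\eta/\varepsilon}.$$

Throughout, $0<\delta\le\frac12$ and, for a large absolute constant $C$,

$$n\ \ge\ C\varepsilon^{-2}\Big(d+\log\frac1{\varepsilon\delta}\Big)^2\log\frac{2d}{\delta}.\tag{1}$$

The following statements hold with probability at least $1-\delta$ over the clean sample, simultaneously for all corruptions.

**Theorem 1.** *Program A is feasible, and every pseudo-expectation of degree at least 6 satisfying it has*

$$|\Sigma^{-1/2}(\hat\mu-\mu)|=O(\varepsilon\sqrt\ell),\qquad \|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I\|=O(\varepsilon\ell).$$

*If $\lambda_{\min}(\Sigma)\ge2^{-\operatorname{poly}(d)}$, the algorithm computes such estimates in polynomial time.*

**Theorem 2.** *If $\|\Sigma-I\|\le\eta/10$, then Program B is feasible, and every pseudo-expectation of degree at least 8 satisfying it has $\|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I\|_F=O(\varepsilon\ell)$. The algorithm runs in polynomial time.*

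**Corollary 3.** *If $\lambda_{\min}(\Sigma)\ge2^{-\operatorname{poly}(d)}$, then running A and then B gives, in polynomial time, estimates whose Mahalanobis, relative Frobenius and total variation errors are $O(\varepsilon\log(1/\varepsilon))$.*

For $\eta=\tilde O(\varepsilon)$ all errors are $\tilde O(\varepsilon)$. The bound (1) is within the $\tilde O(d^2\log^5(1/\delta)/\varepsilon^2)$ of [KMZ], who use degree 12. So these statements contain their Theorem 1, Theorem 2 and final corollary.

### Previous work

Diakonikolas et al. [DKK+] first obtained error $\tilde O(\varepsilon)$ in polynomial time, using other algorithms. The programs above come from Kothari and Steurer [KS] and Bakshi and Kothari [BK], whose analyses need growing degree to reach that error.

The proof in [KMZ] imports from [DKK+] the *resilience* of Gaussian samples: deleting any $\varepsilon n$ points barely changes the low-order moments. It extends resilience to weighted pairs $x_i-x_j$, proves a general estimation lemma, and applies that lemma to the $n^2$ pairs. A further argument controls the pseudo-variance that remains. Adaptations appear in [DKKPP] and [HKMN].

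The most direct later approach that we know is that of Anderson, Bakshi, Majid and Tiegel [ABMT]. They observed that a sum-of-squares proof exists for each *fixed* direction, and we adopt this viewpoint. They start from resilience of the second and fourth moments and transfer it into the proof system with a "Selector Lemma". They obtain the rates $\varepsilon\sqrt{\log(1/\varepsilon)}$ for the mean and $\varepsilon\log(1/\varepsilon)$ for the covariance, with a better dependence on $\delta$ than (1).

### What is new

Our contribution is the proof; we claim no new rates. Fix a direction, and let $m,t,h$ be the errors in the first, second and fourth *uncentered* moments of the $x_i'$. A single inequality, Lemma 6, gives both

$$m^2\le20\varepsilon\,t+\tilde O(\varepsilon^2)\qquad\text{and}\qquad t^2\le20\varepsilon\,h+\tilde O(\varepsilon^2).$$

The constraint of Program A gives $h\le t^2/(40\varepsilon)+\tilde O(\varepsilon)$. Substituting finishes the proof. There is no resilience lemma, no selector lemma and no passage to pairs.

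That a shifted mean forces a larger second moment is a familiar principle [DKK+, KMZ]. Clipping is also a standard device, for example in the analysis of trimmed means [LM], and VC bounds are used in [DKK+] to control Gaussian samples. Here we clip *inside the identifiability proof*, after the direction is fixed. The large values of $\langle v,x_i\rangle$ are then only counted, and their contribution to a moment is never estimated.

## 2. Preliminaries

### The proof system

For polynomials $a,b$ in the program variables, write $a\equiv b$ if $a-b$ is a sum of polynomial multiples of the program's equations. Write $a\preceq b$ if $b-a$ is $\equiv$ to a sum of squares. The *degree* of such a relation is the largest degree of a term in it. A degree-$k$ pseudo-expectation satisfying the program is a linear functional with $\tilde{\mathbb E}1=1$ that respects all relations $\preceq$ of degree at most $k$.

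Relations can be added, and can be multiplied by sums of squares. We freely use $\pm2ab\preceq\theta a^2+b^2/\theta$ for $\theta>0$. In particular, $a^2\preceq c^2$ with $c>0$ real implies $\pm a\preceq c$. We also use

$$(a+b)^j\preceq\frac{a^j}{(1-\theta)^{j-1}}+\frac{b^j}{\theta^{j-1}}\qquad(j=2,4;\ \ 0<\theta<1).\tag{2}$$

This holds for real $a,b$ by convexity, and every nonnegative binary form is a sum of squares. Inside a relation, $O(\cdot)$ denotes a real number, with an absolute implied constant.

### The sample

Let $G\sim N(\mu,\Sigma)$. Call $x_1,\dots,x_n$ *good* if every polynomial $p$ of degree at most two satisfies

$$\big|\mathbf E_i\mathbf 1[p(x_i)>0]-\Pr[p(G)>0]\big|\le\varepsilon,\tag{G1}$$

$$\big|\mathbf E_i\,p(x_i)^2-\mathbb E\,p(G)^2\big|\le\varepsilon\,\mathbb E\,p(G)^2.\tag{G2}$$

Goodness, Program A and the errors in Theorem 1 are invariant under invertible affine changes of coordinates. **So until Section 5 we assume $\mu=0$ and $\Sigma=I$.**

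We use two general results.

* **VC inequality** [DL, Chapters 2–4]. Let $p$ range over a $D$-dimensional space of polynomials. With probability $1-\delta$, the empirical frequencies of all sets $\{p>0\}$ are within $O\big(\sqrt{(D+\log(1/\delta))/n}\big)$ of their probabilities.
* **Matrix Chernoff** [T, Theorem 1.1]. Let $\psi_1,\dots,\psi_n\in\mathbb R^D$ be i.i.d., with $|\psi_i|\le R$ and the spectrum of $\mathbb E\psi_1\psi_1^\top$ in $[a,b]$. For $0<\gamma<1$, the spectrum of $\mathbf E_i\psi_i\psi_i^\top$ lies in $[(1-\gamma)a,(1+\gamma)b]$ except with probability $2De^{-\gamma^2an/(3R^2)}$.

**Lemma 4.** *Under (1), the sample is good with probability at least $1-\delta$.*

*Proof.* Let $D=\binom{d+2}2$. The VC inequality gives (G1) with probability $1-\delta/2$.

The vector $\phi(x)=\big(1,\ x,\ (xx^\top-I)/\sqrt2\big)$ lies in a $D$-dimensional space, on which $\mathbb E\phi(G)\phi(G)^\top=I$. Its squared length is $1+(|x|^4+d)/2$. Condition (G2) says that $\|\mathbf E_i\phi(x_i)\phi(x_i)^\top-I\|\le\varepsilon$.

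Let $R=2d+8\log(n/\delta)$ and $\psi(x)=\phi(x)\mathbf 1[|x|^2\le R]$, so $|\psi|\le R$. Since $\mathbb Ee^{|G|^2/4}=2^{d/2}$, we have $\Pr[|G|^2>R]\le(\delta/n)^2$. Thus $\psi=\phi$ on the whole sample with probability at least $1-\delta/4$. By Cauchy–Schwarz,

$$\|I-\mathbb E\psi(G)\psi(G)^\top\|\le(\mathbb E|\phi(G)|^4)^{1/2}\,\delta/n=O(d^2/n)\le\varepsilon/2 .$$

Apply matrix Chernoff with $a=1-\varepsilon/2$, $b=1$ and $\gamma=\varepsilon/2$. Its failure probability is at most $\delta/4$ once $n/R^2\ge24\varepsilon^{-2}\log(8D/\delta)$. This follows from (1), because $n/R^2$ increases with $n$, and $R=O(\log C)\big(d+\log\frac1{\varepsilon\delta}\big)$ at equality in (1). ∎

From now on the sample is good, and the argument is deterministic.

**Lemma 5.** *Program A is feasible.*

*Proof.* Set $x_i'=x_i$, and let $w$ indicate $(1-\varepsilon)n$ uncorrupted indices. Let $\bar x,\Sigma_0,V_0$ be the resulting values of $\mu',\Sigma',V$.

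Apply (G2) to $p-c$ and minimize over constants $c$. This shows that $\operatorname{Var}_ip(x_i)$ is within a factor $1\pm\varepsilon$ of $\operatorname{Var}p(G)$. For linear $p$, this and (G2) give $\lambda_{\min}(\Sigma_0)\ge1-\varepsilon$ and $|\bar x|^2\le2\varepsilon$. For $p(x)=(x-\bar x)^\top P(x-\bar x)$ we get

$$V_0(P)\le(1+\varepsilon)\big(2\|P\|_F^2+4|P\bar x|^2\big)\le(2+11\varepsilon)\|P\|_F^2.\tag{3}$$

Now $(2+\eta)(v^\top\Sigma_0v)^2-V_0(vv^\top)$ equals

$$(2+\eta)\Big[(v^\top\Sigma_0v)^2-(1-\varepsilon)^2|v|^4\Big]+\Big[(2+\eta)(1-\varepsilon)^2\|vv^\top\|_F^2-V_0(vv^\top)\Big].$$

The first bracket is a product of two nonnegative quadratic forms in $v$. By (3), the second is a nonnegative quadratic form evaluated at $vv^\top$. Both are therefore sums of squares of quadratic forms in $v$, which supplies $Q$. ∎

## 3. The clipping inequality

We first record the usual Cauchy–Schwarz step [KS]. Given $S\subseteq[n]$ with $|S|\ge(1-4\varepsilon)n$, put

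$$r_i=1-w_i\mathbf 1[i\in S].$$

Then $r_i^2\equiv r_i$. Also $\mathbf E_ir_i\preceq5\varepsilon$, because $r_i=(1-w_i)+w_i\mathbf 1[i\notin S]$ and $w_i\preceq1$. For any polynomials $\Delta_i$,

$$r_i\Delta_i\equiv\Delta_i\ \text{ for all } i\quad\Longrightarrow\quad(\mathbf E_i\Delta_i)^2\preceq5\varepsilon\,\mathbf E_i\Delta_i^2.\tag{4}$$

Indeed, with $\alpha=5\varepsilon$ and $M=\mathbf E_i\Delta_i$,

$$\alpha^2\mathbf E_i\Delta_i^2-\alpha M^2\equiv\mathbf E_i(\alpha\Delta_i-r_iM)^2+(\alpha-\mathbf E_ir_i)M^2 .$$

**Lemma 6.** *Let $p$ be a polynomial of degree at most two on $\mathbb R^d$, and let $L\ge1$. Suppose that $\mathbb Ep(G)^4\le105$ and $\Pr[|p(G)|>L]\le\varepsilon^2$. Let $f_1,\dots,f_n$ be polynomials of degree at most $k$ in the program variables, with $w_i(f_i-p(x_i))\equiv0$ in degree $k+1$ for every uncorrupted $i$. Then, in degree $2k+2$,*

$$\big(\mathbf E_if_i-\mathbb Ep(G)\big)^2\ \preceq\ 20\varepsilon\,\big(\mathbf E_if_i^2-\mathbb Ep(G)^2\big)+O(\varepsilon^2L^2).$$

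*Proof.* Let $\operatorname{clip}(a)$ be the point of $[-L,L]$ nearest to $a$, and put $g_i=\operatorname{clip}(p(x_i))$. We claim that

$$\mathbf E_i\mathbf 1[g_i\ne p(x_i)]\le3\varepsilon,\qquad\big|\mathbf E_ig_i^j-\mathbb Ep(G)^j\big|=O(\varepsilon L^j)\quad(j=1,2).\tag{5}$$

The first bound follows from (G1) for $\pm p-L$. For the second, write

$$\operatorname{clip}(a)^j=(-L)^j+\int_{-L}^Lju^{j-1}\mathbf 1[a>u]\,du.$$

By (G1), $\mathbf E_ig_i^j$ is then within $2\varepsilon L^j$ of $\mathbb E\operatorname{clip}(p(G))^j$. That in turn differs from $\mathbb Ep(G)^j$ by at most $\mathbb E|p(G)|^j\mathbf 1[|p(G)|>L]\le\sqrt{105}\,\varepsilon$, by Cauchy–Schwarz.

Let $S$ be the set of indices that are neither corrupted nor clipped, and put $\Delta_i=f_i-g_i$. Then $|S|\ge(1-4\varepsilon)n$ and $r_i\Delta_i\equiv\Delta_i$. Since $|g_i|\le L$,

$$\Delta_i^2\ \preceq\ \Delta_i^2+(\Delta_i+2r_ig_i)^2\ \equiv\ 2(f_i^2-g_i^2)+4g_i^2r_i\ \preceq\ 2(f_i^2-g_i^2)+4L^2r_i .$$

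Average over $i$ and apply (4):

$$(\mathbf E_if_i-\mathbf E_ig_i)^2\preceq10\varepsilon\,(\mathbf E_if_i^2-\mathbf E_ig_i^2)+100\varepsilon^2L^2 .$$

The lemma follows from (5) and $(a+b)^2\preceq2a^2+2b^2$. ∎

## 4. Proof of Theorem 1

Fix a unit vector $v$ and put

$$z_i=\langle v,x_i'\rangle,\qquad m=\mathbf E_iz_i,\qquad t=\mathbf E_iz_i^2-1,\qquad h=\mathbf E_iz_i^4-3 .$$

The variable $\langle v,G\rangle$ has eighth moment $105$, and exceeds $T=2\sqrt{\log(1/\varepsilon)}$ in absolute value with probability at most $\varepsilon^2$. So Lemma 6 applies with $p(x)=\langle v,x\rangle^k$, $f_i=z_i^k$ and $L=T^k$, for $k=1,2$. It gives

$$m^2\preceq20\varepsilon\,t+O(\varepsilon^2\ell),\tag{6}$$

$$t^2\preceq20\varepsilon\,h+O(\varepsilon^2\ell^2),\tag{7}$$

in degrees 4 and 6. Let $B$ be the right side of (6). Then $m^4\preceq m^2B\preceq(m^4+B^2)/2$, so

$$m^4\preceq B^2\preceq800\varepsilon^2t^2+O(\varepsilon^4\ell^2).\tag{8}$$

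We now bound $h$. Let $\theta=240\varepsilon$ and $s=v^\top\Sigma'v=1+t-m^2$. Since $s$ is a sum of squares, (2) gives

$$s^2\preceq(s+m^2)^2=(1+t)^2\preceq U,\qquad\text{where }\ U=\frac1{1-\theta}+\frac{t^2}\theta .$$

The constraint of Program A at $v$ says $\mathbf E_i(z_i-m)^4\preceq(3+\eta)s^2$. We use only its consequence

$$\mathbf E_i(z_i-m)^4\preceq(3+2\eta)\,U.\tag{9}$$

Apply (2) to $z_i=(z_i-m)+m$, and then use (8) and (9):

$$3+h\ \preceq\ \frac{(3+2\eta)U}{(1-\theta)^3}+\frac{m^4}{\theta^3}\ \preceq\ 3+\frac{6t^2}\theta+O(\varepsilon\ell^2).$$

The last step uses $(3+2\eta)/(1-\theta)^3\le5$, $\ 800\varepsilon^2\le\theta^2$ and $\eta\le\varepsilon\ell^2$. Substituting into (7) gives

$$t^2\preceq\tfrac12t^2+O(\varepsilon^2\ell^2).$$

Hence $\pm t\preceq O(\varepsilon\ell)$. By (6) and $s-1=t-m^2$,

$$m^2\preceq O(\varepsilon^2\ell),\qquad\pm(s-1)\preceq O(\varepsilon\ell).\tag{10}$$

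Every relation used has degree at most 6. Applying $\tilde{\mathbb E}$ gives $|\langle v,\hat\mu\rangle|=O(\varepsilon\sqrt\ell)$ and $|v^\top\hat\Sigma v-1|=O(\varepsilon\ell)$ for every unit $v$. The relaxation is a semidefinite program of polynomial size; Section 6 treats finite precision. ∎

**Remark.** Sections 3 and 4 do not reprove fourth-moment resilience. For Theorem 1 they use only (G1) for halfspaces and unions of two halfspaces, which holds with high probability already at $n=O(d/\varepsilon^2)$. At that sample size, fourth-moment resilience is false for large $d$: the single point $x_1$ contributes about $d^2/n$ in the direction $x_1/|x_1|$. We need $d^2$ samples only for feasibility.

## 5. The Frobenius norm

### Proof of Theorem 2

Change coordinates again so that the Gaussian is standard. The right side of the constraint of Program B becomes $(2+\eta)\|\Sigma^{-1/2}P\Sigma^{-1/2}\|_F^2$. Since $\|\Sigma-I\|\le\eta/10$, this quadratic form lies between $(2+11\varepsilon)\|P\|_F^2$ and $(2+2\eta)\|P\|_F^2$. The lower bound and (3) give feasibility. The upper bound gives

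$$V(P)\preceq(2+2\eta)\|P\|_F^2.\tag{11}$$

The constraint is an identity in $P$. So (11) also holds, in degree 8, when the entries of $P$ are quadratic polynomials in the program variables.

Fix a real symmetric $P$ with $\|P\|_F=1$. It suffices to prove $\langle\Sigma'-I,P\rangle\preceq O(\varepsilon\ell)$. The first two steps control the effect of centering at $\mu'$.

**Step 1: $|P\mu'|^2\preceq O(\varepsilon^2\ell)$.** In the notation of Section 4, (11) at $vv^\top$ gives

$$\mathbf E_i(z_i-m)^4\preceq s^2+2+2\eta\preceq(3+2\eta)U.$$

This is (9), so (10) holds. Thus $\langle v,\mu'\rangle^2\preceq O(\varepsilon^2\ell)|v|^2$ for every real $v$. Sum over the rows of $P$.

**Step 2: $N:=|\mu'|^2\preceq1$.** Put

$$a_i=\langle x_i'-\mu',\mu'\rangle,\qquad b_i=\langle x_i-\mu',\mu'\rangle,\qquad\sigma=\mathbf E_ia_i^2 .$$

Define $r_i$ from the set $S$ of uncorrupted indices, so that $(1-r_i)(a_i-b_i)\equiv0$. By (G2), $\mathbf E_ib_i^2\preceq4N+2N^2$. By (11) at $\mu'\mu'^\top$, $\mathbf E_i(a_i^2-\sigma)^2\preceq3N^2$. Therefore

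$$\tfrac12\sigma\preceq\sigma\,\mathbf E_i(1-r_i)\equiv\mathbf E_i(1-r_i)b_i^2+\mathbf E_i(1-r_i)(\sigma-a_i^2)\preceq(4N+2N^2)+(1+3N^2).$$

Since $\mathbf E_i(a_i-b_i)=N-\langle\bar x,\mu'\rangle$, (4) gives

$$(N-\langle\bar x,\mu'\rangle)^2\preceq10\varepsilon(\sigma+\mathbf E_ib_i^2)\preceq O(\varepsilon)(1+N^2).$$

Also $\langle\bar x,\mu'\rangle^2\preceq2\varepsilon N$. So $N^2\preceq O(\varepsilon)(1+N^2)$, which gives $N^2\preceq1$ and $N\preceq1$.

**Step 3: apply Lemma 6.** Let $p(x)=x^\top Px-\operatorname{tr}P$. In an eigenbasis of $P$, we have $p(G)=\sum_j\lambda_j(G_j^2-1)$ with $\sum_j\lambda_j^2=1$. Hence

$$\mathbb Ep(G)=0,\qquad\mathbb Ep(G)^2=2,\qquad\mathbb Ep(G)^4=12+48\textstyle\sum_j\lambda_j^4\le60.$$

For $|u|\le\frac14$ we have $\mathbb Ee^{u(G_1^2-1)}=e^{-u}(1-2u)^{-1/2}\le e^{2u^2}$. Thus $\mathbb Ee^{\pm p(G)/4}\le e^{1/8}$, and we may take $L=12\log(1/\varepsilon)$. Put

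$$f_i=(x_i'-\mu')^\top P(x_i'-\mu')+2\langle x_i,P\mu'\rangle-\langle\mu',P\mu'\rangle-\operatorname{tr}P .$$

Then $f_i-p(x_i)=(x_i'-x_i)^\top P(x_i'+x_i-2\mu')$, so Lemma 6 applies. The last two terms of $f_i$ do not depend on $i$. By (2), (G2), (11) and Step 1,

$$\operatorname{Var}_if_i\preceq\frac{V(P)}{1-\varepsilon}+\frac8\varepsilon|P\mu'|^2\preceq2+O(\varepsilon\ell^2).$$

With $F=\mathbf E_if_i$, Lemma 6 now gives $F^2\preceq20\varepsilon F^2+O(\varepsilon^2\ell^2)$. Hence $F\preceq O(\varepsilon\ell)$. By Steps 1 and 2,

$$\langle\Sigma'-I,P\rangle=F+\langle\mu'-2\bar x,P\mu'\rangle\preceq F+\varepsilon|\mu'-2\bar x|^2+\frac{|P\mu'|^2}\varepsilon\preceq O(\varepsilon\ell).$$

All relations have degree at most 8. Apply $\tilde{\mathbb E}$ and maximize over $P$. ∎

### Proof of Corollary 3

Take $\eta=\varepsilon\log^2(1/\varepsilon)$, so that $\ell=2\log(1/\varepsilon)$. Program A gives $\hat\mu$ and $\hat\Sigma_1$. Let $W$ be a close symmetric rational approximation to $\hat\Sigma_1^{-1/2}$. Then $\|W\Sigma W-I\|=O(\varepsilon\ell)\le\eta/10$.

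Goodness is affine invariant, so the points $Wx_i$ are good for $N(W\mu,W\Sigma W)$ even though $W$ depends on them. Run Program B on the points $Wy_i$ to get $\hat\Sigma_2$. Output $\hat\mu$ and $\hat\Sigma=W^{-1}\hat\Sigma_2W^{-1}$.

The matrices $\Sigma^{-1}\hat\Sigma$ and $(W\Sigma W)^{-1}\hat\Sigma_2$ have the same eigenvalues $\lambda_j$. By Theorem 2, the squared relative Frobenius error $\sum_j(\lambda_j-1)^2$ is $O(\varepsilon^2\ell^2)$. Therefore

$$2\,\mathrm{KL}\big(N(\hat\mu,\hat\Sigma)\,\|\,N(\mu,\Sigma)\big)=|\Sigma^{-1/2}(\hat\mu-\mu)|^2+\sum_j(\lambda_j-1-\log\lambda_j)=O(\varepsilon^2\ell^2).$$

Pinsker's inequality gives the total variation bound. ∎

## 6. Finite precision

As in [KMZ], we use the standard sum-of-squares solver (see [FKP]). Suppose a system has a solution with entries at most $2^{\operatorname{poly}(b)}$, where $b$ is the input length. At fixed degree, the solver returns in time $\operatorname{poly}(b,\log(1/\tau))$ a functional meeting the pseudo-expectation conditions up to error $\tau$. The hypothesis $\lambda_{\min}(\Sigma)\ge2^{-\operatorname{poly}(d)}$ is needed only in this section.

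*Size of the solution.* By (G1), for each coordinate $j$ some uncorrupted point has $|x_{ij}|>|\mu_j|+\sqrt{\Sigma_{jj}}$. So $|\mu|$ and $\|\Sigma\|$ are at most $2^{\operatorname{poly}(b)}$. By (G2), each standardized point has length at most $\sqrt{2nd}$. The feasible solutions above therefore have the required size.

*Solver error.* Each of our conclusions is a polynomial identity with $\operatorname{poly}(n)$ terms. In the original coordinates its coefficients are at most $2^{\operatorname{poly}(b)}$, uniformly in $v$ and $P$. Thus a suitable $\tau=2^{-\operatorname{poly}(b)}$ changes each conclusion by less than $\varepsilon^2$.

*Rounded input.* Apply Lemma 4 with $\varepsilon/2$. Rounding the samples to $\operatorname{poly}(d,\log n)$ binary places changes each $p(x_i)$ by at most $\frac{\varepsilon}{10}(\mathbb Ep(G)^2)^{1/2}$. So (G2) still holds. The proofs in Sections 3–5 use (G1) only through (5), which remains true after increasing $L$ by one, because clipping is 1-Lipschitz.
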